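# Quantum Chow rings of complete intersections

Claude

*Autonomous unpublished manuscript*

## Introduction

The triples of points of a projective manifold $X$ lying on a rational curve of given degree define an algebraic cycle on $X^3$. The quantum product therefore exists modulo rational equivalence, on the Chow motive of $X$ [B-M, Be].

For complete intersections it has, to our knowledge, been computed only in cohomology. Beauville [B] gave a presentation when $n\ge 2\sum(d_i-1)-1$. It was extended to the Fano case by Givental [G1] for the hyperplane class, and by Collino–Jinzenji [C-J] and Hu [H] for the primitive classes. The powers of the hyperplane class are treated in all degrees in [C-G], and [A-B-P-Z] gives an algorithm for all the numerical invariants. Modulo rational equivalence, Voisin [V1] and Fu [F] computed the contribution of lines in the Calabi–Yau case. The results of [M-R] concern cycles on the moduli space of curves, with ambient insertions.

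We prove a presentation that holds **modulo rational equivalence and with no condition on the degrees**.

Let $X\subset\mathbf P^{n+r}$ be a smooth complex complete intersection of dimension $n\ge1$ and degree $(d_1,\dots,d_r)$, with $d_i\ge2$. Put
$$N=n+r+1,\qquad k=N-\sum d_i,\qquad d=\prod d_i,\qquad \mu=\prod d_i^{d_i}.$$
Chow groups have rational coefficients. A product on the motive of $X$ is determined by the products it induces on the groups $CH(X\times S)$, for $S$ smooth and projective. We write $\xi*\eta$ for the quantum product, $\xi\eta$ for the ordinary one, and $(\xi\,|\,\eta)\in CH(S)$ for the push-forward of $\xi\eta$. Let $H_p$ be the ordinary $p$-th power of the hyperplane class $H$. A class $\alpha$ is *primitive* if $(\alpha\,|\,H_p)=0$ for all $p$. Every $\xi$ is uniquely the sum of a primitive class $\xi_{\rm o}$ and a $CH(S)$-linear combination of $H_0,\dots,H_n$.

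There are unique series $\tau\in q\,\mathbf Q[y][[q]]$ and $c\in1+q\,\mathbf Q[y,z][[q]]$, of degree $<N$ in $y$, such that
$$\sum_{j\ge0}q^j\,e^{\tau(h+jz)/z}\,c(h+jz,z)\,\frac{\prod_i\prod_{m=1}^{d_ij}(d_ih+mz)}{\prod_{m=1}^j(h+mz)^N}=1+O(z^{-2})\pmod{h^N}.$$
Put
$$x=q\,e^{\partial\tau/\partial y},\qquad\omega=c(y,0)^{-1},\qquad Y=y+q\,\partial\tau/\partial q ,$$
and let $\tilde H$ be the solution of $Y(\tilde H)=H$ in the quantum ring. For $k\ge0$ the series $x$ and $\omega$ do not involve $y$:

- If $k\ge2$, then $x=q$, $\omega=1$ and $\tilde H=H$.
- If $k=1$, then $x=q$, $\omega=1$ and $\tilde H=H+q\prod d_i!$.
- If $k=0$, then $x(q)$ is the inverse of the mirror map, $\tilde H=\frac{d\log q}{d\log x}H$, and $\omega=\sum_j\frac{\prod_i(d_ij)!}{(j!)^N}x^j$ is the fundamental period of the mirror family.

**Theorem 1.–** *For every smooth projective $S$, the quantum ring $CH(X\times S)[[q]]$ is the direct sum of its primitive part and the free $CH(S)[[q]]$-module on the quantum powers $1,\tilde H,\dots,\tilde H^n$. For $\alpha,\beta$ primitive, its product is given by*
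$$\tilde H^{n+1}=\mu\,x\,\tilde H^{n+1-k},\qquad\qquad\tilde H*\alpha=H\alpha,$$
$$\alpha*\beta=(\omega\alpha\beta)_{\rm o}+\frac1d\sum_{p=0}^{\min(n,\,r-1)}(H_p\,\omega\alpha\,|\,\omega\beta)\,\bigl(\tilde H^{n-p}-\mu\,x\,\tilde H^{n-k-p}\bigr).$$
*Here $x$ is evaluated at $\tilde H$ with the quantum product, and $\omega$ at $H$ with the ordinary product. The same holds in cohomology.*

In $H^*(X,\mathbf Q)$ the classes $H\alpha$ and $(\alpha\beta)_{\rm o}$ vanish. For $k\ge2$ and $q=1$ we are then left with the relations (R) of [B].

Theorem 1 is a special case of Theorem 2 (§2), which treats complete intersections in any projective bundle and allows singular fibres. In that setting the factor $\omega$ can be seen in cohomology. For Calabi–Yau complete intersections it extends the formula of Voisin and Fu from lines to curves of every degree (§3). In §4 we check that the term $(\omega\alpha\beta)_{\rm o}$ cannot be dropped, even in the range of [B]. Like [B], we treat only the small quantum product.

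## 1. The quantum product in a family

Let $S$ be a smooth projective variety, $V$ a vector bundle of rank $N$ on $S$, and $h$ the class of $\mathcal O(1)$ on the bundle of lines $\mathbf P(V)$. Let $E=\bigoplus_{a\ge2}\mathcal O(a)\otimes W_a$, where the $W_a$ are vector bundles on $S$ of total rank $r$.

In this section and the next, $\iota:X\hookrightarrow\mathbf P(V)$ is the zero scheme of a section of $E$, assumed smooth of codimension $r$. Nothing is required of the fibres of $X\to S$. Put $H=\iota^*h$ and $A=CH(S)$. In terms of Chern roots, write
$$CH(\mathbf P(V))=A[h]/(P(h)),\qquad P(y)=\prod_{\nu=0}^{N-1}(y-\lambda_\nu),$$
and $c_r(E)=e(h)$, where $e=e_1\cdots e_r$ and $e_i(y)=d_iy+s_i$. We use the following facts.

(1.1) One has $\iota_*1=e(h)$ and $\iota^*\iota_*\xi=e(H)\,\xi$.

(1.2) The stack of $3$-pointed stable maps $f:C\to\mathbf P(V)$ of genus $0$ and degree $j$, with image in a fibre, is smooth. It carries a vector bundle $E_j$ with fibre $H^0(C,f^*E)$. The equations of $X$ give a section of $E_j$, whose localized top Chern class is the virtual class for $X$ [K-K-P]. Let $\Gamma_j$ be its image in $X^3$. The correspondence $\sum q^j\Gamma_j$ defines the quantum product of $X$ over $S$.

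(1.3) The group $G=GL_N\times\prod GL_{\operatorname{rk}W_a}$ acts on $\mathbf P=\mathbf P^{N-1}$ and on the corresponding bundle $E$. Put
$$\Lambda=CH_G(\mathrm{pt}),\qquad B=CH_G(\mathbf P)=\Lambda[h]/(P(h)).$$
Chern classes give a homomorphism $\Lambda\to A$. The substitution $h\mapsto\lambda_0$ identifies $B$ with the invariants in $\mathbf Q[\lambda,s]$ of the stabilizer of $\lambda_0$ in the Weyl group. The diagonal of $\mathbf P$ has class $D=(P(h_1)-P(h_2))/(h_1-h_2)$. The substitution $(h_1,h_2)\mapsto(\lambda_0,\lambda_1)$ identifies $(B\otimes_\Lambda B)/(D)$ with the invariants of the stabilizer of $(\lambda_0,\lambda_1)$.

(1.4) Let $E_j'\subset E_j$ be the kernel of evaluation at the last marked point. The *twisted product*
$$\xi*\eta=\sum_j q^j\,ev_{3*}\bigl(ev_1^*\xi\;ev_2^*\eta\;c_{\rm top}(E_j')\bigr)$$
makes $B[[q]]$ a commutative associative ring [G1].

We treat $B$ as one more instance of $CH(X)$, with $A=\Lambda$, $\iota^*=\mathrm{Id}$, and $\iota_*$ equal to multiplication by $e(h)$. A *universal operation* is an expression
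$$a\,\xi\eta+b(\iota_*\xi)\,\eta+\xi\,b'(\iota_*\eta)+b''(\iota_*(\xi\eta))+t(\iota_*\xi,\iota_*\eta),\tag{1.5}$$
where $a\in B[[q]]$, the maps $b,b',b''$ are $\Lambda[[q]]$-linear endomorphisms of $B[[q]]$, and $t$ is bilinear with values in $B[[q]]$. After extension of scalars to $A$ and restriction to $X$, it defines an operation on each $CH(X)[[q]]$.

**Proposition 1.–** a) *There is a universal operation that gives the twisted product on $B$ and the quantum product on every $X$.*

b) *A universal operation that vanishes on $B$ vanishes on every $X$.*

We combine two known devices: stratifying the powers of a universal family, as in [F-L-V2], and reading equivariant formulas as formulas for bundles, as in [G1, B-T].

Let $W=H^0(\mathbf P,E)$. Let $\mathcal X\subset\mathbf P\times\mathbf P\times\mathbf P\times W$ be the scheme of $(p_1,p_2,p_3,f)$ with $f(p_1)=f(p_2)=f(p_3)=0$. Let $\Delta_{12},\Delta_{13},\Delta_{23},\delta$ be its diagonals.

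Stratify $\mathbf P\times\mathbf P\times\mathbf P$ according to which points coincide. At most three distinct points impose independent conditions on forms of degree $\ge2$, so $\mathcal X$ is a vector bundle over each of the five strata. By homotopy invariance and the localization sequence, every class in $CH^G(\mathcal X)$ can be written
$$Z=v\,[\mathcal X]+\sum v_{ij}\,[\Delta_{ij}]+a\,[\delta],\qquad v\in B^{\otimes3},\quad v_{ij}\in B^{\otimes2},\quad a\in B .$$
Put $e^{(i)}=e(h_i)$. The image of $Z$ in $CH_G(\mathbf P\times\mathbf P\times\mathbf P\times W)=B^{\otimes3}$ is
$$\bar Z=v\,e^{(1)}e^{(2)}e^{(3)}+\sum v_{ij}D_{ij}\,e^{(i)}e^{(l)}+a\,D_{12}D_{13}\,e^{(1)},\tag{1.6}$$
where $\{i,j,l\}=\{1,2,3\}$.

The equations of $X$ define an equivariant map from the frame bundle of $(V,(W_a))$ to $W$. Refined pull-back along this map turns $Z$ into a cycle on $X\times_SX\times_SX$. The five generators then act on $(\xi,\eta)$ by
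$$(\xi|1)(\eta|1),\qquad(\xi\eta|1),\qquad\xi\,(\eta|1),\qquad(\xi|1)\,\eta,\qquad\xi\eta .$$
By Poincaré duality on $\mathbf P$, the operations obtained from classes in $CH^G(\mathcal X)[[q]]$ are exactly those of the form (1.5). By (1.6), the correspondence $\bar Z$ acts on $B$ as $e(h)$ times the same operation.

Now apply the construction (1.2) to the tautological section of $E$ over $\mathbf P\times W$. We obtain a class $Z\in CH^G(\mathcal X)$ that pulls back to $\Gamma_j$ and satisfies $\bar Z=ev_*c_{\rm top}(E_j)$. Since $c_{\rm top}(E_j)=ev_3^*e(h)\;c_{\rm top}(E_j')$ and $B$ is a domain, this proves a).

For b) it suffices to show that $\bar Z=0$ implies $Z=0$. The excess intersection formula gives
$$e^{(1)}[\Delta_{12}]=D_{12}[\mathcal X],\qquad D_{13}[\Delta_{12}]=e^{(1)}[\delta].\tag{1.7}$$
Evaluate (1.6) at $(h_1,h_2,h_3)=(\lambda_0,\lambda_0,\lambda_1)$. There $D_{13}=D_{23}=0$, while $D_{12}=P'(\lambda_0)$ is prime to $e(\lambda_0)$. Hence $e(\lambda_0)$ divides $v_{12}(\lambda_0,\lambda_1)$, and (1.3) shows that $v_{12}$ lies in the ideal $(e^{(1)},D_{13})$. Using (1.7) and symmetry, we may assume that all the $v_{ij}$ vanish.

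Evaluation at $(\lambda_0,\lambda_0,\lambda_0)$ now shows that $e(h)^2$ divides $a$. By (1.7) again we may assume $a=0$. Then $v\,e^{(1)}e^{(2)}e^{(3)}=0$. As $B$ is a domain and is free over $\Lambda$, this forces $v=0$. ∎

These are identities between correspondences, so they also hold for the action on $H^*(X,\mathbf Q)$, with $A=H^*(S,\mathbf Q)$. The same goes for §2.

## 2. Complete intersections

Write $A\langle y\rangle=A[y][[q]]$, and put
$$I_j=\frac{\prod_i\prod_{m=1}^{d_ij}(e_i(h)+mz)}{\prod_{m=1}^jP(h+mz)}\in B((z^{-1})).$$
Define $\tau\in q\Lambda\langle y\rangle$ and $c\in1+q\Lambda[y,z][[q]]$, of degree $<N$ in $y$, by
$$\sum_{j\ge0}q^je^{\tau(h+jz)/z}\,c(h+jz,z)\,I_j=1+O(z^{-2}).\tag{2.1}$$
At order $q^j$ the new unknowns enter only through $\tau_j(h)/z+c_j(h,z)$, so there is exactly one solution. Define $x,\omega,Y\in\Lambda\langle y\rangle$ and $\tilde H$ as in the introduction, and put
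$$\varepsilon=\prod e_i^{d_i-2},\qquad F=P-x\,\varepsilon\,e^2 .$$

Let $M$ be the set of pairs $(\xi,f)\in CH(X)[[q]]\times A\langle y\rangle$ such that $\iota_*\xi=f(h)$. It is an $A\langle y\rangle$-module, with $y$ acting on $\xi$ by ordinary multiplication by $H$. It contains
$$u=(1,e)\qquad\text{and}\qquad\varrho=(0,P)-x\varepsilon e\,u=\bigl(-(x\varepsilon e)(H),\,F\bigr).$$
Geometrically, $M$ is the $\mathbf G_m$-equivariant Chow group of the affine cone over $X$, with $q$ adjoined. The class of the cone is $u$ and that of the vertex is $(0,P)$.

Put $Q=M/A\langle y\rangle\varrho$. Given $(\xi,f)$ and $(\eta,g)$ in $M$, choose $l\in A\langle y\rangle$ with $l(h)=\iota_*(\xi\eta)$. By (1.1) there is a unique $w$ with $fg=el+Pw$. We set
$$(\xi,f)\diamond(\eta,g)=(\xi\eta,l)+x\varepsilon w\,u\ \in Q.\tag{2.2}$$
Another choice of $l$ changes the right side by a multiple of $\varrho$. The product is $A\langle y\rangle$-bilinear, with unit $u$. Taking $l=-x\varepsilon eg$ and $w=g$ gives
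$$\varrho\diamond(\eta,g)=x\varepsilon\,\bigl(g(H)-e(H)\eta,\ 0\bigr),$$
which is zero by (1.1). Thus $\diamond$ is a product on $Q$.

**Theorem 2.–** *There is an isomorphism of $A[[q]]$-algebras*
$$\Phi:(Q,\diamond)\longrightarrow(CH(X)[[q]],*)$$
*with $\Phi(yu)=\tilde H$. The class $\Phi(\xi,f)-\omega(H)^{-1}\xi$ comes from $\mathbf P(V)$, and it is zero when $f=0$.*

We first study the twisted product. For $1\le i\le r$, let $\Lambda_i=\mathbf Q[\lambda,s]/(e_i(\lambda_0))$. Over $\Lambda_i$, each of $P$, $e$ and $F$ is divisible by $y-\lambda_0$. Denote the quotients by $\varphi$, $e^\flat$ and $F^\flat$. The class $\varphi(h)$ is that of a torus-fixed point of $\mathbf P$. Over $\Lambda_i$ it is killed by $e(h)$, so it behaves like a primitive class.

**Lemma.–** *There is an isomorphism of $\Lambda[[q]]$-algebras $\rho:\Lambda\langle y\rangle/(F)\to(B[[q]],*)$ with $\rho(Y)=h$. Over each $\Lambda_i$ one has $\rho(F^\flat)=\omega(\lambda_0)^{-1}\varphi(h)$.*

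Put $T_j=q^je^{\tau(h+jz)/z}I_j$. For $g\in\Lambda[y,z][[q]]$, put $\mathcal I(g)=\sum_jT_j\,g(h+jz,z)$. Using $2$-pointed stable maps, define
$$L(\xi)=\xi+\sum_{j\ge1}q^j\,ev_{2*}\frac{ev_1^*\xi\;c_{\rm top}(E_j')}{z-\psi_2}.$$
We need two known results about this operator. The first is the quantum differential equation [G1]:
$$(h+zq\partial_q)\circ L=L\circ(h*{}+zq\partial_q).$$
The second is the equivariant mirror theorem for the twisted theory, in the form $L(1)=\mathcal I(c)$. Indeed $z\,\mathcal I(c)$ lies on Givental's cone ([C-G], [CF-K], [G2]). By (2.1) it has the form $z+O(z^{-1})$, and $zL(1)$ is the only such point of the cone.

Let $\kappa=L^{-1}\circ\mathcal I$. Direct differentiation gives $(h+zq\partial_q)\,\mathcal I(g)=\mathcal I((Y+zq\partial_q)g)$. Hence
$$\kappa(c)=1,\qquad\kappa\bigl((Y+zq\partial_q)g\bigr)=(h*{}+zq\partial_q)\,\kappa(g).\tag{2.3}$$
The elements $(Y+zq\partial_q)^mc$ are congruent to $y^m$ modulo $q$, so they topologically span $\Lambda[y,z][[q]]$ over $\Lambda[z][[q]]$. By (2.3), $\kappa$ therefore takes its values in $B[z][[q]]$. Setting $z=0$ gives a map $\kappa_0:\Lambda\langle y\rangle\to B[[q]]$.

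Put $\rho(g)=\kappa_0(\omega^{-1}g)$. By (2.3), $\rho(1)=1$ and $\rho(Yg)=h*\rho(g)$. Since $Y$ topologically generates $\Lambda\langle y\rangle$, the map $\rho$ is a ring homomorphism.

Now let
$$R=q\,e^{(\tau(y+z)-\tau(y))/z}\prod_i\prod_{m=1}^{d_i}(e_i(y)+mz).$$
Then $R(y,0)=x\varepsilon e^2$, and
$$T_{j+1}\,P(h+(j+1)z)=T_j\,R(h+jz,z).\tag{2.4}$$
As $P(h)=0$, it follows that $\mathcal I\bigl(Pg-R\,g(y+z)\bigr)=0$ for all $g\in\Lambda\langle y\rangle$. Thus $\kappa_0$ and $\rho$ vanish on the ideal $(F)$. The induced map $\rho$ is between free $\Lambda[[q]]$-modules of rank $N$ and is bijective modulo $q$, so it is bijective.

Over $\Lambda_i$, the factor $e_i(y)+d_iz$ of $R$ equals $d_i(y+z-\lambda_0)$. Write $R=(y+z-\lambda_0)R^\flat$. Divide (2.4) by the invertible element $h+(j+1)z-\lambda_0$ and sum over $j$. This gives
$$\mathcal I(\varphi-R^\flat)=T_0\,\varphi(h)=\varphi(h)+O(z^{-1}).$$
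Since $L=\mathrm{Id}+O(z^{-1})$ and the values of $\kappa$ contain no negative power of $z$, we get $\kappa(\varphi-R^\flat)=\varphi(h)$. At $z=0$ this reads $\kappa_0(F^\flat)=\varphi(h)$. Finally $\omega^{-1}F^\flat\equiv\omega(\lambda_0)^{-1}F^\flat$ modulo $F$, which proves the lemma. ∎

We now prove Theorem 2. Since $F\equiv P$ modulo $q$, one can divide by $F$ in $A\langle y\rangle$. So each element of $Q$ has a unique representative $(\xi,f)$ with $\deg_yf<N$, and this $f$ is determined by $\xi$. We thereby identify $Q$ with $CH(X)[[q]]$.

Under this identification $\diamond$ is a universal operation. Indeed, $w$ is the quotient of $fg$ by $P$ minus the quotient of $el$ by $P$. The first is bilinear in $(\iota_*\xi,\iota_*\eta)$ and the second is linear in $\iota_*(\xi\eta)$. The reduction of $x\varepsilon w\,u$ to normal form is linear in $w$, with coefficients defined over $\Lambda$.

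Consider first the case of $B$. We have $Fu=e\varrho$, so $g\mapsto gu$ defines a multiplicative map $\Lambda\langle y\rangle/(F)\to Q$. It is bijective modulo $q$, hence bijective. Define $\Phi$ by $\Phi(gu)=\rho(g)$. Over $\Lambda_i$ one has
$$F^\flat u-e^\flat\varrho=(\varphi(h),0).$$
By the Lemma, the endomorphism $\Phi-\omega(h)^{-1}$ of $B[[q]]$ therefore kills $\varphi(h)$ over each $\Lambda_i$.

By Poincaré duality this endomorphism can be written $\xi\mapsto\sum_{p<N}h^p\int_{\mathbf P}g_p\,\xi$, with $g_p\in B[[q]]$. Since $\int_{\mathbf P}g_p\,\varphi(h)=g_p(\lambda_0)$, each $g_p(\lambda_0)$ is divisible by every $e_i(\lambda_0)$. By (1.3), $g_p$ is divisible by $e(h)$. Thus
$$\Phi(\xi)=\omega(H)^{-1}\xi+\theta(\iota_*\xi)\tag{2.5}$$
for some $\Lambda[[q]]$-linear endomorphism $\theta$ of $B[[q]]$, which is zero modulo $q$.

For arbitrary $X$ we take (2.5) as the definition of $\Phi$. It is the identity modulo $q$, so it is bijective. Expanding with the projection formula shows that
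$$\Phi(\xi\diamond\eta)-\Phi(\xi)*\Phi(\eta)$$
is a universal operation. It vanishes on $B$, hence on $X$ by Proposition 1. The identity $\Phi(Yu)=h$ in $B[[q]]$ restricts to $\Phi(Yu)=H$, so $\Phi(yu)=\tilde H$.

The last assertion follows from (2.5), because passing to normal form changes $\xi$ only by a class coming from $\mathbf P(V)$. ∎

To obtain Theorem 1, apply this to the constant family $X\times S\subset\mathbf P^{n+r}\times S$. Here $P=y^N$, $e=dy^r$ and $\varepsilon e^2=\mu y^{N-k}$. The primitive classes form the kernel of $\iota_*$. They are stable under ordinary multiplication by $H$, and are killed by $H_r$ because of (1.1). The direct sum decomposition holds modulo $q$, hence holds.

Since $H_{n+1}=0$, we have $(0,P)=\frac1dy^{n+1}u$. So $\varrho=0$ is the first relation. The second follows from $yu\diamond(\alpha,0)=(H\alpha,0)$.

For the third, put $\alpha'=\omega\alpha$ and $\beta'=\omega\beta$, so that $\alpha=\Phi(\alpha',0)$ and $\beta=\Phi(\beta',0)$. We have
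$$\alpha'\beta'=(\alpha'\beta')_{\rm o}+g(H),\qquad g=\frac1d\sum_{p\le\min(n,\,r-1)}(H_p\,\alpha'\,|\,\beta')\,y^{n-p}.$$
In (2.2) take $l=eg$ and $w=-e^2g/y^N$. This gives
$$(\alpha',0)\diamond(\beta',0)=\bigl((\alpha'\beta')_{\rm o},0\bigr)+(g-\mu\,x\,y^{-k}g)\,u .$$
Applying $\Phi$ finishes the proof of Theorem 1. ∎

## 3. Application I: enumerative formulas

Assume $k=0$. By homogeneity $\omega$ does not depend on $y$ or on the Chern roots, so it is the period given in the introduction. Write $\omega=\sum a_jq^j$.

If $\iota_*\alpha=\iota_*\beta=0$, Theorem 2 shows that $\alpha*\beta-\omega\,\alpha\beta$ comes from $\mathbf P(V)$. Such a class is orthogonal to the kernel of $\iota_*$, which gives the following.

**Proposition 2.–** *Let $X\to S$ be as in §1, with $k=0$. If $\alpha,\beta,\gamma$ are killed by $\iota_*$, then $(\alpha*\beta\,|\,\gamma)=\omega\,(\alpha\beta\,|\,\gamma)$.*

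**Example.–** A general net of quadrics in $\mathbf P^3$ has $8$ base points. Blowing them up gives a threefold $X\subset\mathbf P^2\times\mathbf P^3$, fibred over $\mathbf P^2$ in curves of degree $(2,2)$. Here $\omega=1+4q+4q^2+\cdots$.

Let $\alpha$ be a combination of the exceptional divisors whose coefficients $m_i$ have sum zero. Then $\iota_*\alpha=0$ and $\alpha^3=\sum m_i^3$. Let $N_b$ be the genus $0$ invariant of a nonzero curve class $b$ contained in the fibres. The Proposition gives
$$\sum_bN_b\,(\alpha\cdot b)^3\,q^{H\cdot b}=(\omega-1)\sum m_i^3 .$$
In degree $1$ the curves are the $28$ lines joining two base points, and indeed $\sum_{i<j}(m_i+m_j)^3=4\sum m_i^3$.

We return to a single complete intersection $X\subset\mathbf P^{n+r}$. The projector onto the primitive part is $\pi=\Delta-\frac1d\sum H_p\times H_{n-p}$. For a cycle $Z$ on $X^3$, put $Z^{\rm o}=(\pi\times\pi\times\pi)_*Z$. Let $\delta$ be the small diagonal. Taking $S=X^3$, and for $\alpha,\beta,\gamma$ the three pull-backs of $\pi$, we get:

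**Corollary.–** *If $X$ is Calabi–Yau, then $\Gamma_j^{\rm o}=a_j\,\delta^{\rm o}$ in $CH_n(X^3)$ for every $j$.*

The case $j=1$, where $a_1=\prod d_i!$, is due to Voisin [V1] and Fu [F].

**Example.–** For the quintic threefold, $\omega=1+120q+21000q^2+\cdots$. On a general quintic the lines $\ell$ are disjoint, and the lines and conics $C$ have normal bundle $\mathcal O(-1)^2$ [K]. By the multiple cover formula [V3],
$$\Gamma_1=\sum\ell\times\ell\times\ell,\qquad\Gamma_2=\Gamma_1+\sum C\times C\times C .$$
Put $\ell_{\rm o}=\ell-\frac15H_2$ and $C_{\rm o}=C-\frac25H_2$. The $609250$ conics and the $2875$ lines then satisfy
$$\sum_CC_{\rm o}\times C_{\rm o}\times C_{\rm o}=174\sum_\ell\ell_{\rm o}\times\ell_{\rm o}\times\ell_{\rm o}\qquad\text{in }CH_3(X^3).$$

## 4. Application II: the primitive motive

The term $(\alpha\beta)_{\rm o}$ vanishes for all $S$ and all primitive $\alpha,\beta$ exactly when $\delta^{\rm o}=0$. This is part of the question whether the Chow–Künneth decomposition of $X$ is multiplicative, studied in [F-L-V1] and [X]. We use no result on that question. One series of examples shows that the term is needed.

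**Proposition 3.–** *If $3$ divides $n$, there are smooth complete intersections of two cubics, of dimension $n$, with $\delta^{\rm o}\ne0$.*

For $n\ge9$ these lie in the range of [B], so the relations found there do not lift unchanged to the motive. For $n=3$ they are Calabi–Yau, and the Corollary of §3 recovers the whole period $\omega$ from the cycles $\Gamma_j$.

The proof uses the inductive structure of Fermat varieties [S]. Let $K$ be a Fermat cubic in $3m$ variables. Let $\chi$ be the product character of the group that multiplies the variables by cube roots of unity. The $\chi$-eigenspace of $H^*(K,\mathbf C)$ is a line, in the middle degree. For $m=1$ it is spanned by the holomorphic $1$-form.

Split the variables into sets whose cardinalities are divisible by $3$, and let $K_a$ be the corresponding Fermat cubics. Their join $J=\mathbf P(\bigoplus\mathcal O_{K_a}(-1))$ has natural maps $p:J\to\prod K_a$ and $j:J\to K$.

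(4.1) *The maps $j_*p^*$ and $p_*j^*$ are bijective on the $\chi$-eigenspaces.*

Suppose first that there are two sets, with cubic forms $f_1,f_2$. The blow-up of $K$ along $K_1\sqcup K_2$ has the same $\chi$-eigenspace as $K$. It is the hypersurface $t_1^3f_1+t_2^3f_2=0$ in a $\mathbf P^1$-bundle over a product of two projective spaces. It contains $J$ as the divisor $f_1=f_2=0$, whose normal bundle has degree $-3$ on the fibres of $p$. Hence $p_*j^*j_*p^*=-3$ on the eigenspace.

In general $j_*p^*$ is a composite of maps of this kind. The map $p_*j^*$ is the transpose of the analogous map for $\bar\chi$. This proves (4.1).

Now take $3N$ variables $u_{ai}$, with $N=n+3$, arranged in $3$ rows and $N$ columns. The rows give cubics $K_1,K_2,K_3$, with nonzero $\chi$-eigenclasses $\sigma_1,\sigma_2,\sigma_3$. The columns give plane cubics $C_1,\dots,C_N$. Send $\sigma_1\otimes\sigma_2\otimes\sigma_3$ to $K$ by the join of the rows, then to $\prod C_i$ by the join of the columns. By (4.1) the result $\Theta$ is the class of a nonzero holomorphic $N$-form. It therefore remains nonzero on every dense Zariski open subset.

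Let $U\subset\prod C_i$ be the open subset where no $u_{ai}$ vanishes and the $(u_{1i}/u_{3i})^3$ are distinct. Normalize $u_{3i}=1$. Over $U$ the join of the columns is $U\times\mathbf P^{N-1}$, mapped to $K$ by $(u,t)\mapsto(u_{ai}t_i)$. No row vanishes on its image. Where no row vanishes, the join of the rows embeds in $K$ as a smooth subvariety of codimension $2$. Its inverse image is
$$\mathcal D=\Bigl\{(u,t)\ \Bigm|\ \sum_iu_{ai}^3t_i^3=0\ \text{ for }a=1,2,3\Bigr\}.$$
The three equations add up to zero, and $g:\mathcal D\to U$ is a smooth family of intersections of two cubics. In particular the two joins meet transversally. Let $\alpha_a$ be the pull-back of $\sigma_a$ under the map $\mathcal D\to K_a$ given by row $a$. Then
$$\Theta|_U=\pm\,g_*(\alpha_1\alpha_2\alpha_3).$$

Suppose that $\delta^{\rm o}=0$ on every fibre of $g$. After shrinking $U$, the relative cycle $\delta^{\rm o}$ is then rationally equivalent to zero ([V2], Theorem 10.19). Multiplying the $t_i$ by cube roots of unity acts on each $\alpha_a$ through a nontrivial character. So $g_*(H_p\,\alpha_a)=0$ for all $p$, and the relative projector $\pi$ fixes $\alpha_a$. Hence $g_*(\alpha_1\alpha_2\alpha_3)$ is the push-forward of $\delta^{\rm o}\cdot(\alpha_1\times\alpha_2\times\alpha_3)$, which is zero. This contradicts $\Theta|_U\neq0$. ∎

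## References

[A-B-P-Z] H. Argüz, P. Bousseau, R. Pandharipande, D. Zvonkine: *Gromov–Witten theory of complete intersections via nodal invariants.* arXiv:2109.13323.

[B] A. Beauville: *Quantum cohomology of complete intersections.* Mat. Fiz. Anal. Geom. **2**, 384–398 (1995).

[Be] K. Behrend: *Gromov–Witten invariants in algebraic geometry.* Invent. Math. **127** (1997).

[B-M] K. Behrend, Yu. Manin: *Stacks of stable maps and Gromov–Witten invariants.* Duke Math. J. **85** (1996).

[B-T] A. Bertram, M. Thaddeus: *On the quantum cohomology of a symmetric product of an algebraic curve.* arXiv:math/9803026.

[CF-K] I. Ciocan-Fontanine, B. Kim: *Big I-functions.* Adv. Stud. Pure Math. **69** (2016).

[C-G] T. Coates, A. Givental: *Quantum Riemann–Roch, Lefschetz and Serre.* Ann. of Math. **165** (2007).

[C-J] A. Collino, M. Jinzenji: *On the structure of the small quantum cohomology rings of projective hypersurfaces.* Comm. Math. Phys. **206**, 157–183 (1999).

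[F] L. Fu: *Decomposition of small diagonals and Chow rings of hypersurfaces and Calabi–Yau complete intersections.* Adv. Math. **244** (2013).

[F-L-V1] L. Fu, R. Laterveer, C. Vial: *Multiplicative Chow–Künneth decompositions and varieties of cohomological K3 type.* arXiv:1911.06580.

[F-L-V2] L. Fu, R. Laterveer, C. Vial: *The generalized Franchetta conjecture for some hyper-Kähler varieties, II.* arXiv:2002.05490.

[G1] A. Givental: *Equivariant Gromov–Witten invariants.* Internat. Math. Res. Notices, no. 13, 613–663 (1996).

[G2] A. Givental: *Explicit reconstruction in quantum cohomology and K-theory.* Ann. Fac. Sci. Toulouse Math. **25** (2016).

[H] X. Hu: *Big quantum cohomology of Fano complete intersections.* arXiv:1501.03683.

[K] S. Katz: *On the finiteness of rational curves on quintic threefolds.* Compositio Math. **60** (1986).

[K-K-P] B. Kim, A. Kresch, T. Pantev: *Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee.* J. Pure Appl. Algebra **179** (2003).

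[M-R] D. Maulik, D. Ranganathan: *Gromov–Witten theory, degenerations, and the tautological ring.* arXiv:2510.04779.

[S] T. Shioda: *The Hodge conjecture for Fermat varieties.* Math. Ann. **245** (1979).

[V1] C. Voisin: *Chow rings and decomposition theorems for families of K3 surfaces and Calabi–Yau hypersurfaces.* Geom. Topol. **16** (2012).

[V2] C. Voisin: *Hodge theory and complex algebraic geometry II.* Cambridge University Press (2003).

[V3] C. Voisin: *A mathematical proof of a formula of Aspinwall and Morrison.* Compositio Math. **104** (1996).

[X] Z. Xu: *Motivic multiplicativity of complete intersections.* arXiv:2511.01362.
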